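\documentclass[onecolumn,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\se}{\mathsf{e}}
\newcommand{\spp}{\mathsf{p}}

\begin{document}

\title{On the existence of spontaneously scalarized bodies in scalar-tensor theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spontaneous scalarization in massless scalar-tensor theories is analyzed with the full nonlinear field equations. For matter whose stress trace lies between zero and the energy density, scalarized equilibria are proved to exist if and only if the coupling satisfies $\varphi\,\alpha(\varphi)<0$ for some $\varphi$. In the Damour--Esposito-Far\`ese model they therefore exist for every $\beta<0$. The solutions are uniformly rotating fluid rings of arbitrarily small compactness, and they can be lighter than general-relativistic rings with the same baryon mass and angular momentum. What scalarization does require is a deep potential: the lapse must drop to $e^{-1/|\beta|}$, and the constant in the exponent is optimal.
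\end{abstract}

\pacs{04.50.Kd, 04.40.Dg, 04.20.Ex}

\maketitle

\section{Introduction}

A scalar-tensor theory (STT) can admit all the solutions of general relativity (GR) and also equilibria that carry a scalar field vanishing at infinity. This is the spontaneous scalarization discovered by Damour and Esposito-Far\`ese (DEF) \cite{def} (see Ref.~\cite{review} for a review). Salgado \cite{salgado} showed that it is absent from the linearized weak-field equations. He also noted that in the full theory the question reduces to the existence of a regular non-trivial solution, which had been established only numerically and for particular couplings.

Later work has concentrated on the DEF coupling $\alpha(\varphi)=\beta\varphi$. Numerically, static neutron stars scalarize for $\beta\lesssim-4.35$ \cite{harada}, and a recent study of fermion-boson stars finds nearly the same value \cite{fbs}. Rotation at the mass-shedding limit moves it to about $-3.9$ \cite{doneva}. The onset is known to depend on the shape of the source \cite{lima,shape}. The closest result to ours is that of Motohashi and Mukohyama \cite{shape}, who found a linear instability for every $\beta<0$ on an infinite, expanding plane wall whose tension equals its energy density. That wall is not an isolated body, and their analysis does not produce a scalarized solution.

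In this paper we give a necessary and sufficient condition on the coupling for scalarized isolated bodies to exist. Section~\ref{weak} turns the linear result of Ref.~\cite{salgado} into an exact inequality, which gives necessity. Section~\ref{ring} proves sufficiency by constructing solutions of the full equations. In particular, the coupling threshold of the DEF model for rotating bodies is exactly $\beta=0$, and there is no compactness threshold. Section~\ref{mass} compares the masses of these solutions with those of their GR counterparts.

The solutions are thin rings. Newtonian rings go back to Dyson and Ostriker \cite{dyson}. Their GR analogues were computed numerically in Refs.~\cite{ansorg,fischer}, and Ref.~\cite{fischer} observed that the thin limit seems not to depend on the equation of state. The potential estimates that we need are derived in the Appendix.

\section{Scalar-tensor theories and their equilibria}

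We use the Einstein frame, with $G=c=1$ and no scalar potential. Matter couples to the Jordan metric $A^2(\varphi)g_{\mu\nu}$, where $A$ is smooth and positive on the real line. The coupling function of Ref.~\cite{salgado} is $F=A^{-2}$. With $\alpha:=d\ln A/d\varphi$, the field equations are
\begin{gather}
{\cal E}_{\mu\nu}:=G_{\mu\nu}-2\partial_\mu\varphi\,\partial_\nu\varphi+g_{\mu\nu}(\partial\varphi)^2-8\pi T_{\mu\nu}=0, \label{einstein}\\
\Box\varphi=-4\pi\alpha(\varphi)\,T. \label{kg}
\end{gather}
We assume $A(0)=1$ and $\alpha(0)=0$, so that every GR solution solves these equations with $\varphi\equiv0$. The DEF model is $A=e^{\beta\varphi^2/2}$.

An {\it equilibrium} is an asymptotically flat $C^2$ solution on $\mathbb R\times\mathbb R^3$, with spatially bounded matter and no horizon, of one of two types. Either it is static, with no further symmetry assumed, or it is stationary, axisymmetric and circular. The scalar field shares the symmetries. The equilibrium is {\it spontaneously scalarized} if $\varphi\to0$ at infinity and $\varphi\not\equiv0$.

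Let $N=e^\nu$ be the lapse, with $\nu\to0$ at infinity. Let $E$ and $S$ be the energy density and the trace of the stress of the matter, measured by observers normal to the slices $t={\rm const}$. We consider matter with
\begin{equation}\label{matter}
0\le S\le E .
\end{equation}
A perfect fluid with $0\le 3p\le\varepsilon$ satisfies this at any velocity, because $E-S=-T=\varepsilon-3p$. Our main result is the following.

\medskip
{\bf Criterion.} {\it A theory admits a spontaneously scalarized equilibrium obeying Eq.~(\ref{matter}) if and only if $\varphi\,\alpha(\varphi)<0$ for some $\varphi$.}
\medskip

Its two directions are contained in Theorems 1 and 2.

\section{The weak-field regime without linearization}\label{weak}

{\bf Theorem 1.} {\it Consider a spontaneously scalarized equilibrium obeying Eq.~(\ref{matter}). Let $B\ge0$ be such that $-\varphi\,\alpha(\varphi)\le B\varphi^2$ on the range of $\varphi$. Then $B>0$ and}
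\begin{equation}\label{lapsebound}
\min N\le e^{-1/B}.
\end{equation}

{\it Proof.} For both types of equilibrium the slices are maximal. On functions that share the symmetries, $\Box=N^{-1}D_i(ND^i\,\cdot\,)$ is elliptic and has no zeroth-order term. The 3+1 lapse equation and Eq.~(\ref{kg}) read
\begin{equation}
\Box\nu=4\pi(E+S)+K_{ij}K^{ij},\qquad \Box\varphi=4\pi\alpha(\varphi)(E-S),
\end{equation}
where $K_{ij}$ is the extrinsic curvature. The scalar does not contribute to the first equation because its normal derivative vanishes. Since $\Box\nu\ge0$, the maximum principle gives $\nu\le0$.

After reversing the sign of $\varphi$ if necessary, $\varphi$ attains a maximum $\varphi_m>0$. On the set $\{\varphi>0\}$,
\[
\Box\varphi\ge-4\pi B\varphi_m(E-S)\ge-B\varphi_m\Box\nu .
\]
Thus $\varphi+B\varphi_m\nu$ is a subsolution there. It is non-positive on the boundary of the set and tends to zero at infinity, so it is non-positive throughout. At the maximum of $\varphi$ this says $1\le-B\nu$. $\blacksquare$

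\medskip
The case $B=0$ is a no-hair statement of the familiar Bekenstein type \cite{bekenstein}, and it is the necessity part of the Criterion. For any coupling, some finite $B$ works on $|\varphi|\le1$. Hence no scalarized equilibrium obeying Eq.~(\ref{matter}) has both $\nu$ and $\varphi$ uniformly small. This is the nonlinear form of the conclusion of Ref.~\cite{salgado}, and Eq.~(\ref{lapsebound}) is an exact counterpart of the Newtonian estimate of Ref.~\cite{def}.

The bound involves the depth of the potential and not the compactness. A line of mass $\lambda$ per unit length has a logarithmic potential, which can be deep even when $\lambda$ is small. This suggests looking at thin rings.

\section{Scalarized rings}\label{ring}

The matter is now a barotropic perfect fluid. Its Jordan-frame energy density $\tilde\varepsilon$ and pressure $\tilde p$ are $C^1$ functions of the log-enthalpy $H$. They vanish for $H\le0$ and obey
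\begin{equation}\label{eos}
\frac{d\tilde p}{dH}=\tilde\varepsilon+\tilde p,\qquad \lim_{H\downarrow0}\frac{\tilde\varepsilon(H)}{H^n}\in(0,\infty)\quad\text{for some } n>1 .
\end{equation}
It follows that $\tilde p/\tilde\varepsilon=O(H)$. Polytropes of index $n>1$ and the cold Fermi gas are examples.

\medskip
{\bf Theorem 2.} {\it Fix such an equation of state and a value $\varphi_*$ with $\varphi_*\alpha_*<0$, where $\alpha_*:=\alpha(\varphi_*)$. Put
\begin{equation}\label{ueta}
u_*:=-\varphi_*/\alpha_*,\qquad \eta_*:=(1+\alpha_*^2)\,u_* .
\end{equation}
For every sufficiently small $\delta>0$ there is a spontaneously scalarized, uniformly rotating equilibrium whose fluid fills a solid torus, with $\varphi=\varphi_*$ on its central circle. In the coordinates of Eq.~(\ref{metric}), the ratio of the two radii of the torus is asymptotic to $e^{-1/\delta}$.

Let $L$ be the radius of the ring, $\Omega/L$ its angular velocity, $M$ its ADM mass, and $q$ its scalar charge ($\varphi\simeq q/r$). As $\delta\to0$, the maxima of $\tilde\varepsilon$ and $\tilde p/\tilde\varepsilon$ tend to zero, and}
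\begin{gather}
\frac{M}{\delta L}\to\pi u_*(1+\eta_*),\qquad \Omega^2\to\frac{\eta_*}{2+\eta_*},\qquad \frac qM\to-\frac{\alpha_*}{1+\eta_*}, \label{limits}\\
-\min\nu\to u_*+\frac12\ln\Big[1+\frac{\eta_*}{2}\big(1-e^{-4u_*}\big)\Big]. \label{depth}
\end{gather}

In particular $M/L\to0$ while $q/M$ stays away from zero, and Eq.~(\ref{matter}) holds for small $\delta$. No assumption is made on $\alpha'(0)$. The rest of this section is the proof.

\subsection{Reduced equations}

We write
\begin{equation}\label{metric}
ds^2=L^2\left[-e^{2\nu}dt^2+\varrho^2e^{2b-2\nu}(d\psi-\omega\,dt)^2+e^{2\sigma-2\nu}(d\varrho^2+dz^2)\right]
\end{equation}
and define
\begin{gather}
W:=\varrho e^b,\qquad Z:=\varrho e^{b-2\nu},\qquad v:=Z(\Omega-\omega),\qquad P(v):=\frac{1+v^2}{1-v^2},\qquad Q(v):=\frac{2v}{1-v^2},\\
(\se,\spp):=L^2e^{2\sigma-2\nu}A^4(\varphi)\,(\tilde\varepsilon,\tilde p). \label{ep}
\end{gather}
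Note that $P^2-Q^2=1$. Gradients and integrals refer to the flat half-plane of points $x=(\varrho,z)$ with $\varrho\ge0$. The operator $\Delta_k:=\partial_\varrho^2+(k-2)\varrho^{-1}\partial_\varrho+\partial_z^2$ is the Laplacian of $\mathbb R^k$ on axisymmetric functions.

The standard equations for circular spacetimes \cite{bgsm}, with the scalar stress included, are
\begin{align}
\Delta_3\nu&=f_\nu:=4\pi[(\se+\spp)P+2\spp]+\tfrac12Z^2|\nabla\omega|^2-\nabla\nu\cdot\nabla b, \label{enu}\\
\Delta_5\omega&=f_\omega:=-8\pi(\se+\spp)Q/Z+\nabla\omega\cdot\nabla(4\nu-3b), \label{eom}\\
\Delta_4b&=f_b:=16\pi\spp-|\nabla b|^2, \label{eb}\\
\Delta_2\sigma&=f_\sigma:=4\pi[(\se+\spp)(P-1)+2\spp]+\tfrac34Z^2|\nabla\omega|^2-|\nabla\nu|^2-|\nabla\varphi|^2, \label{esi}\\
\Delta_3\varphi&=f_\varphi:=4\pi\alpha(\varphi)(\se-3\spp)-\nabla\varphi\cdot\nabla b. \label{eph}
\end{align}
The first four are equivalent to ${\cal E}_{tt}={\cal E}_{t\psi}={\cal E}_{\psi\psi}={\cal E}_{\varrho\varrho}+{\cal E}_{zz}=0$, and the last is Eq.~(\ref{kg}). The two remaining Einstein equations are treated in Sec.~\ref{regular}. Euler's equation says that $H+U$ is constant in the fluid, where
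\begin{equation}\label{U}
U:=\nu+\tfrac12\ln(1-v^2)+\ln A(\varphi).
\end{equation}
We split each source as $f=f^{\rm m}+f^{\rm q}$, where $f^{\rm m}$ contains $\se$ and $\spp$, and $f^{\rm q}$ is quadratic in gradients.

\subsection{The cross-section}\label{cross}

Let $D=\{y\in\mathbb R^2:|y|\le2\}$, and let $C(D)$ denote the continuous functions on $D$ that are even in $y_2$. Let $\Pi$ subtract from a function the combination of $1$ and $y_1$ that makes it orthogonal to $1$ and $y_1$ on the unit circle. With $\Theta_+:=\max(\Theta,0)$, set
\begin{equation}
\Psi[\Theta](y):=\frac{\int_D\ln|y-y'|\,\Theta_+^n(y')\,dy'}{\int_D\Theta_+^n\,dy'},\qquad {\cal K}\Theta:=-\Pi\Psi[\Theta].
\end{equation}

The planar Lane--Emden equation supplies a fixed point of $\cal K$. The regular solution of $(r\theta')'=-r\theta_+^n$ with $\theta(0)=1$ reaches zero at a finite radius, because $r\theta'$ is negative and decreasing. Rescaling it gives a decreasing radial function with
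\[
-\Delta\Theta_0=c_n\Theta_{0+}^n,\qquad \Theta_0=-\ln r\quad\text{for }r=|y|\ge1,
\]
where $c_n=2\pi/\int\Theta_{0+}^n$. Then ${\cal K}\Theta_0=\Theta_0$. Near $\Theta_0$ the map $\cal K$ is compact and differentiable on $C(D)$, and continuous into $C^1(D)$.

This fixed point is nondegenerate, as in the related plasma problem \cite{dancer}. Indeed, let $\xi={\cal K}'(\Theta_0)\xi$. Up to a combination of $1$ and $y_1$, $\xi$ is the logarithmic potential of a density of zero integral supported in $r\le1$. It thus extends to the plane, and
\[
-\Delta\xi-nc_n\Theta_{0+}^{n-1}\xi=\gamma\,\Theta_{0+}^n
\]
for some constant $\gamma$. Consider its Fourier coefficients $\xi_m(r)$.

For $m=0$ we have $\xi_0(1)=0$ because of $\Pi$, and $\xi_0'(1)=0$ because the density has zero integral. On $r\le1$, the regular solutions with arbitrary $\gamma$ are the combinations of $\Theta_0$ and $r\Theta_0'$. Since $\Theta_0(1)=0$ and $\Theta_0'(1)=-1$, the two conditions force $\xi_0=0$.

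For $m=1$ the regular solution is a multiple of $\Theta_0'$, and $\xi_1(1)=0$ forces $\xi_1=0$.

For $m\ge2$ the ratio $\zeta=\xi_m/\Theta_0'$ obeys $(r\Theta_0'^2\zeta')'=(m^2-1)\Theta_0'^2\zeta/r$ and vanishes at $0$ and $\infty$. It is zero by the maximum principle.

Hence $\Theta_0$ is an isolated fixed point of index $\pm1$. We fix $\epsilon>0$ so small that it is the only fixed point in the ball $\|\Theta-\Theta_0\|_\infty\le\epsilon$. We also require that all $\Theta$ in this ball be negative for $|y|\ge3/2$ and uniformly positive for $|y|\le1/2$.

\subsection{The fixed-point problem}

Put
\[
a:=e^{-1/\delta},\qquad x_0:=(1,0),\qquad d:=|x-x_0|,\qquad w:=(d+a)^{-1}(1+d)^{-3/4}.
\]
The {\it core} is the disc $d\le2a$, identified with $D$ by $x=x_0+ay$.

The first unknown is $Y=(\nu,\omega,b,\varphi)$. It belongs to the Banach space of $C^1$ functions, even in $\varrho$ and in $z$ and vanishing at infinity, with norm
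\begin{equation}
\|Y\|:=\sup_{\varrho\ge0}\frac{|\nabla\nu|+(1+d)|\nabla\omega|+|\nabla b|+|\nabla\varphi|}{\delta\,w}.
\end{equation}
We work in a ball $\|Y\|\le\Lambda$, and constants in $O(\cdot)$ may depend on $\Lambda$. Integration along vertical lines gives $Y=O(1)$ everywhere and $Y=O(\delta)$ for $d\ge1/4$. The oscillation of $Y$ is $O(\delta)$ on the core and on each circle $d={\rm const}\le1$.

The second unknown is $X=(\Theta,\chi,u,\eta)\in C(D)^2\times\mathbb R^2$. It ranges over the closure of the open set $\cal U$ on which $\|\Theta-\Theta_0\|_\infty<\epsilon$, $\|\chi\|_\infty<1$, and $(u,\eta)$ lies in a fixed rectangle. The rectangle contains $(u_*,\eta_*)$ and has compact closure in the positive quadrant.

Given $(Y,X)$, define
\begin{gather}
V:=\sqrt{\frac{\eta}{2+\eta}},\qquad v_0:=Ve^{-2u},\qquad \Omega:=\omega(x_0)+\frac{v_0}{Z(x_0)},\\
\kappa:=\delta u(1+\alpha_*^2),\qquad H:=\kappa\Theta,\qquad \hat\varphi:=\varphi_*+\varphi-\varphi(x_0).
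\end{gather}
On the core $v=v_0+O(\delta)$, so $|v|<1$ for small $\delta$, and $\hat\varphi=\varphi_*+O(\delta)$. In place of Eq.~(\ref{ep}) we set
\begin{equation}\label{trial}
(\se,\spp):=\ell\,e^{2\chi-2\nu}A^4(\hat\varphi)\,\big(\tilde\varepsilon(H),\tilde p(H)\big)
\end{equation}
on the core, and $\se=\spp=0$ outside it. The constant $\ell>0$ is fixed by $\int\se\,dx=\delta u/2$. By Eq.~(\ref{eos}),
\begin{equation}\label{profile}
\se=\frac{\delta u}{2a^2}\,\frac{e^{2\chi}\Theta_+^n}{\int_De^{2\chi}\Theta_+^n\,dy}\,[1+o(1)],\qquad \spp=O(\delta)\,\se,
\end{equation}
uniformly as $\delta\to0$. We also evaluate $\alpha$ in Eq.~(\ref{eph}) and $A$ in Eq.~(\ref{U}) at $\hat\varphi$. The sources then satisfy the bounds (\ref{hyp}) of the Appendix.

Let $\Delta_k^{-1}$ denote the Newtonian potential in $\mathbb R^k$. Let $\sigma:=\Delta_2^{-1}f_\sigma$ be the logarithmic potential of $f_\sigma$, extended evenly in $\varrho$. We define
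\begin{align}
{\cal T}(Y,X)&:=\big(\Delta_3^{-1}f_\nu,\ \Delta_5^{-1}f_\omega,\ \Delta_4^{-1}f_b,\ \Delta_3^{-1}f_\varphi\big),\\
{\cal C}(Y,X)&:=\big(-\kappa^{-1}\Pi U,\ \sigma-\sigma(x_0),\ (u,\eta)-\Gamma\big),
&\Gamma&:=\Big(\varphi(x_0)-\varphi_*,\ \frac1{2\pi\delta u}\int f_\sigma\,dx\Big),\\
{\cal C}_0(X)&:=\big({\cal K}\Theta,\ 0,\ (u,\eta)-\Gamma_0\big),
&\Gamma_0&:=\big(-\alpha_*u-\varphi_*,\ \eta-(1+\alpha_*^2)u\big).
\end{align}
The goal is to solve $Y={\cal T}$, $X={\cal C}$. The condition $\int f_\sigma\,dx=0$ is the two-dimensional virial identity of Bonazzola and Gourgoulhon \cite{grv}. Here it serves to balance the radial force on the ring.

For fixed small $\delta$ these maps are continuous and compact. For $\cal T$ this holds because the potentials are bounded in $C^{1,1/2}_{\rm loc}$ and their gradients decay faster than the norm requires (see the Appendix). For $\cal C$ it holds because its first two components are bounded in $C^1(D)$. By Sec.~\ref{cross}, the only fixed point of ${\cal C}_0$ in $\overline{\cal U}$ is $X_*:=(\Theta_0,0,u_*,\eta_*)$, and its index is $\pm1$.

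We connect the two problems by the homotopy
\begin{equation}\label{homotopy}
Y=\tau\,{\cal T}(Y,X),\qquad X=\tau'\,{\cal C}(Y,X)+(1-\tau')\,{\cal C}_0(X).
\end{equation}
First $\tau'$ decreases from $1$ to $0$ with $\tau=1$. Then $\tau$ decreases from $1$ to $0$ with $\tau'=0$.

\subsection{The thin-ring limit}\label{thin}

{\bf Lemma.} {\it There is a constant $\Lambda_0$, independent of $\Lambda$, with the following property. Along any sequence of solutions of this homotopy with $\delta\to0$, $\|Y\|\le\Lambda$ and $X\in\overline{\cal U}$, one has $\limsup\|Y\|\le\Lambda_0$ and $X\to X_*$. Moreover $\Theta\to\Theta_0$ in $C^1(D)$.}

\medskip
{\it Proof.} It suffices to argue along subsequences, so we assume that $\tau$, $\tau'$, $u$ and $\eta$ converge. Write $P_0=P(v_0)$ and $Q_0=Q(v_0)$.

{\it Step 1: the limiting equations.} Use the variable $s:=\delta\ln(d/a)$, which runs from $0$ at $d=a$ to $1$ at $d=1$. With $f=(f_\nu,f_\omega,f_b,f_\varphi)$, define
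\[
\bar Y(s):=Y(1,ae^{s/\delta}),\qquad m(s):=\frac{\tau}{2\pi\delta}\Big(\int f^{\rm m}dx+\int_{d<ae^{s/\delta}}f^{\rm q}dx\Big).
\]
Both are uniformly bounded and uniformly Lipschitz on $[0,1]$, so we may assume that they converge uniformly.

Let $s$ lie in a compact subset of $(0,1)$. On the corresponding circle, Eq.~(\ref{A2}) gives
\[
\frac d\delta\,\nabla Y=m(s)\,\frac{x-x_0}{d}+o(1),
\]
while $Y=\bar Y(s)+O(\delta)$ and $\varrho\to1$. Also, $m'(s)$ is the mean of $\tau d^2f^{\rm q}/\delta^2$ over that circle. The limits therefore obey $\bar Y'=m$ and
\begin{equation}
\bar\nu''=\tau\big(\tfrac12e^{2\bar b-4\bar\nu}\bar\omega'^2-\bar\nu'\bar b'\big),\qquad
\bar\omega''=\tau\bar\omega'(4\bar\nu'-3\bar b'),\qquad
\bar b''=-\tau\bar b'^2,\qquad
\bar\varphi''=-\tau\bar\varphi'\bar b'.
\end{equation}
At the ends, $\bar Y(1)=0$ and $\bar Y(0)=\lim Y(x_0)$. The value $m(0)$ comes from the matter terms alone, and Eq.~(\ref{profile}) gives
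\[
\bar\nu'=\tau uP_0,\qquad e^{\bar b-2\bar\nu}\bar\omega'=-2\tau uQ_0,\qquad \bar b'=0,\qquad \bar\varphi'=\tau u\alpha_*\qquad\text{at }s=0 .
\]
Hence $\bar b\equiv0$ and $\bar\varphi=\tau u\alpha_*(s-1)$. Setting $\bar\nu'=u\bar P$ and $e^{-2\bar\nu}\bar\omega'=-2u\bar Q$, we are left with
\begin{equation}\label{PQ}
\bar P'=2\tau u\bar Q^2,\qquad \bar Q'=(4\tau-2)u\bar P\bar Q,\qquad (\bar P,\bar Q)(0)=\tau(P_0,Q_0).
\end{equation}
For $\tau=1$ the solution is
\begin{equation}\label{neck}
\bar P=P(\bar v),\qquad \bar Q=Q(\bar v),\qquad \bar v(s):=Ve^{-2u(1-s)} .
\end{equation}
In that case $\bar P(1)=1+\eta$, and integration of $\bar\nu'$ gives
\begin{equation}\label{nu0}
e^{-2\bar\nu(0)}=e^{2u}\,\frac{1-v_0^2}{1-V^2}.
\end{equation}

{\it Step 2: the bound on $Y$.} For any $\tau\in[0,1]$, Eq.~(\ref{PQ}) gives $\bar P,\bar Q\ge0$, $\bar P'\le2u\bar Q^2$ and $\bar Q'\le2u\bar P\bar Q$. The right-hand sides are nondecreasing in $\bar P$ and $\bar Q$. Comparison with Eq.~(\ref{neck}) therefore yields $\bar P,\bar Q\le1+\eta$. Also $\bar\nu\le0$, so $\lim Z(x_0)\ge1$ and $|\bar\omega'|\le2u(1+\eta)$.

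These bounds do not involve $\Lambda$. By dominated convergence in $s$, they bound $\lim\delta^{-1}\int_{d<1}|f^{\rm q}|\,dx$. Together with Eq.~(\ref{profile}), they also bound $\limsup\delta^{-1}a^2\sup|f^{\rm m}|$. Equation (\ref{A1}) then gives $\limsup\|Y\|\le\Lambda_0$, with $\Lambda_0$ independent of $\Lambda$.

{\it Step 3: the core.} If $\tau'=0$, then $X=X_*$. So we may assume $\tau=1$ from now on. Equation (\ref{A3}) gives $\nabla\sigma=O(\delta/a)$ on the core, and hence $\chi=O(\delta)$. Equations (\ref{profile}) and (\ref{A3}) then give, uniformly on $D$,
\[
\nabla_y\big(\nu,\ Z(x_0)\,\omega,\ b,\ \varphi\big)=\delta u\,(P_0,\ -2Q_0,\ 0,\ \alpha_*)\,\nabla_y\Psi[\Theta]+o(\delta).
\]
Differentiating Eq.~(\ref{U}), we find
\[
\nabla U=P\,\nabla\nu+\tfrac12QZ\,\nabla\omega-\tfrac12(P-1)\nabla(b+\ln\varrho)+\alpha(\hat\varphi)\nabla\varphi .
\]
Since $\nabla_y\ln\varrho=O(a)$ and $P_0^2-Q_0^2=1$, this becomes $\nabla_yU=\kappa\nabla_y\Psi[\Theta]+o(\delta)$. Thus $-\kappa^{-1}\Pi U-{\cal K}\Theta\to0$ in $C^1(D)$, and by Eq.~(\ref{homotopy}) so does $\Theta-{\cal K}\Theta$. Compactness of $\cal K$ and uniqueness of its fixed point give $\Theta\to\Theta_0$, first in $C(D)$ and then in $C^1(D)$.

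{\it Step 4: the parameters.} We have $\varphi(x_0)\to\bar\varphi(0)=-\alpha_*u$. The region $d>1$ contributes $O(\delta^2)$ to $\int f_\sigma\,dx$. Using $\bar P^2=1+\bar Q^2$ and $\bar P'=2u\bar Q^2$, we obtain
\begin{align}
\frac1{2\pi\delta}\int f_\sigma\,dx&\to u(P_0-1)+u^2\int_0^1\big(3\bar Q^2-\bar P^2-\alpha_*^2\big)\,ds\nonumber\\
&=u(P_0-1)+u\big(\bar P(1)-P_0\big)-u^2(1+\alpha_*^2)=u\big[\eta-(1+\alpha_*^2)u\big].
\end{align}
Therefore $\Gamma-\Gamma_0\to0$. Equation (\ref{homotopy}) says that $\tau'\Gamma+(1-\tau')\Gamma_0=0$. Hence $\Gamma_0\to0$ and $(u,\eta)\to(u_*,\eta_*)$. $\blacksquare$

\medskip
Now take $\Lambda=\Lambda_0+1$. By the Lemma, for all small $\delta$ the homotopy has no solution on the boundary of $\{\|Y\|<\Lambda\}\times{\cal U}$. At $\tau=\tau'=0$ its Leray--Schauder degree is $\pm1$. By homotopy invariance of the degree \cite{ls}, there is a solution with $\tau=\tau'=1$.

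\subsection{Regular solutions}\label{regular}

At this fixed point $\hat\varphi=\varphi$ and $\chi=\sigma-\sigma(x_0)$. Equation (\ref{trial}) therefore coincides with Eq.~(\ref{ep}) if
\begin{equation}\label{L}
L^2:=\ell\,e^{-2\sigma(x_0)} .
\end{equation}
So Eqs.~(\ref{enu})--(\ref{eph}) hold with the prescribed equation of state. The functions $\se$ and $\spp$ are $C^1$. By elliptic regularity, $Y$ and $\sigma$ are $C^{2,1/2}$, and smooth outside the fluid. Since $\Theta\to\Theta_0$ in $C^1$ and $\Theta_0'(1)\ne0$, the fluid fills a solid torus.

Outside the fluid $\Delta_4e^b=0$, so $\nabla^jb=O(d^{-2-j})$. The Appendix gives $\nabla\nu,\nabla\varphi=O(d^{-2})$ and $\nabla\omega=O(d^{-3})$. Iterating Eq.~(\ref{eom}) improves the last bound to $O(d^{-4})$. The source $f_\sigma=O(d^{-4})$ is even and has zero integral, so $\sigma=o(d^{-1})$ and $\nabla\sigma=o(d^{-2})$. The metric is thus asymptotically flat, and its ADM mass can be read from $\nu$.

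It remains to verify Euler's equation, the two remaining Einstein equations, and regularity on the axis. We use the Bianchi identity, as in other constructions of rotating bodies \cite{akr}. The equation $H=-\Pi U$ says that
\[
H+U=c_1+c_2\,\varrho
\]
on the core, for some constants $c_1$ and $c_2$. The only components of $\cal E$ not yet known to vanish form the trace-free tensor $\Sigma_{ij}:=W{\cal E}_{ij}$, with $i,j\in\{\varrho,z\}$. Explicitly, $\Sigma_{ij}$ is the trace-free part of
\begin{equation}\label{Sigma}
-\partial_i\partial_jW+2\,\partial_{(i}W\,\partial_{j)}\sigma-W\big(2\partial_i\nu\,\partial_j\nu+2\partial_i\varphi\,\partial_j\varphi-\tfrac12Z^2\partial_i\omega\,\partial_j\omega\big).
\end{equation}
It is $O(d^{-2})$ at infinity. By evenness in $\varrho$, its values on the axis are
\begin{equation}\label{axis}
\Sigma_{\varrho\varrho}=0,\qquad \Sigma_{\varrho z}=e^b\,\partial_z(\sigma-b).
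\end{equation}

The contracted Bianchi identity holds in the sense of distributions for a $C^2$ metric. Together with Eqs.~(\ref{kg}) and (\ref{eos}), it gives $\nabla^\mu{\cal E}_{\mu i}=-8\pi A^4(\tilde\varepsilon+\tilde p)\,\partial_i(H+U)$. In terms of $\Sigma$, this is
\begin{equation}\label{bianchi}
\partial_j\Sigma_{\varrho j}=-8\pi c_2\,W(\se+\spp),\qquad \partial_j\Sigma_{zj}=0 .
\end{equation}
Integrate the first equation over the half-plane. The boundary terms vanish, so $c_2=0$. This is Euler's equation.

Equations (\ref{bianchi}) now say that $\Sigma_{\varrho\varrho}-i\Sigma_{\varrho z}$ is a holomorphic function of $\varrho+iz$. It tends to zero at infinity and its real part vanishes on the axis, so it vanishes identically. All the Einstein equations therefore hold. Equation (\ref{axis}) and the decay at infinity give $\sigma=b$ on the axis. This excludes a conical singularity, and since the metric functions are smooth and even in $\varrho$ there, the axis is regular.

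Finally, we read off the limits. The mass and the scalar charge are
\[
\frac ML=\frac12\int\varrho f_\nu\,dx=\pi\delta\,[\bar\nu'(1)+o(1)],\qquad
\frac qL=-\frac12\int\varrho f_\varphi\,dx=-\pi\delta\,[\bar\varphi'(1)+o(1)],
\]
where $\bar\nu'(1)=u_*(1+\eta_*)$ and $\bar\varphi'(1)=u_*\alpha_*$. By Eq.~(\ref{neck}), $\bar\omega+\bar ve^{2\bar\nu}$ is independent of $s$. Its values at $s=0$ and $s=1$ show that $\Omega-V\to0$. This proves Eq.~(\ref{limits}).

Since $\bar\nu$ is increasing, $\min\nu\to\bar\nu(0)$, and Eq.~(\ref{nu0}) gives Eq.~(\ref{depth}). The statements about $\tilde\varepsilon$ and $\tilde p$ follow from $H=O(\delta)$. This completes the proof of Theorem 2, and with it the proof of the Criterion. $\blacksquare$

\section{Consequences for the DEF model}\label{mass}

For $\alpha=\beta\varphi$ with $\beta<0$, Theorem 2 applies to every $\varphi_*\ne0$, with
\begin{equation}\label{defpar}
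u_*=\frac1{|\beta|},\qquad \eta_*=\frac1{|\beta|}+|\beta|\varphi_*^2,\qquad A^2(\varphi_*)=e^{u_*-\eta_*}.
\end{equation}

{\bf Optimality of the lapse bound.} Let $h(\beta)$ be the infimum of $-\min\nu$ over all scalarized equilibria obeying Eq.~(\ref{matter}). Theorem 1 with $B=|\beta|$, and Eq.~(\ref{depth}) with $\varphi_*\to0$, give
\begin{equation}
1\le|\beta|\,h(\beta)\le1+\frac{|\beta|}2\ln\left[1+\frac{1-e^{-4/|\beta|}}{2|\beta|}\right]<\frac54 .
\end{equation}
The upper bound tends to $1$ both as $\beta\to0^-$ and as $\beta\to-\infty$. Hence the constant $1$ in the exponent of Eq.~(\ref{lapsebound}) cannot be increased.

\medskip
{\bf Comparison of masses.} In Ref.~\cite{salgado}, spontaneous scalarization is described as the coexistence of two configurations of equal baryon number, the scalarized one being the lighter. For rotating bodies the angular momentum $J$ has to be matched along with the baryon mass $M_{\rm b}$.

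\medskip
{\bf Theorem 3.} {\it Let $\beta<0$ and $\varphi_*\neq0$. For small $\delta$, there is a GR ring with the same equation of state and exactly the same $M_{\rm b}$ and $J$ as the ring of Theorem 2. If $-(1+\sqrt2)\le\beta<0$, the scalarized ring has the smaller ADM mass. If $\beta<-(1+\sqrt2)$, there is a value $\varphi_1(\beta)>0$ such that the scalarized ring is the heavier for $|\varphi_*|<\varphi_1$ and the lighter for $|\varphi_*|>\varphi_1$.}

\medskip
{\it Proof.} The rest-mass density is $(\tilde\varepsilon+\tilde p)e^{-H}$, so
\[
M_{\rm b}=2\pi L\int\frac{(\se+\spp)\,We^{-H-\nu}}{A\sqrt{1-v^2}}\,dx,\qquad
J=2\pi L^2\int\frac{(\se+\spp)\,WZv}{1-v^2}\,dx .
\]
By Eq.~(\ref{nu0}), along sequences with $\tau=1$ in the Lemma,
\begin{equation}\label{jmu}
\frac{\pi\delta J}{M_{\rm b}^2}\to j:=A^2(\varphi_*)\,\frac{Ve^{-2u}}{u},\qquad
\frac M{M_{\rm b}}\to\mu:=A(\varphi_*)\,\frac{(1+\eta)e^{-u}}{\sqrt{1+\eta/2}} .
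\end{equation}
Moreover $\sigma(x_0)=O(1)$ by Eq.~(\ref{hyp}), and $\ell$ is comparable to $\delta^{1-n}a^{-2}$. Equation (\ref{L}) then gives
\begin{equation}\label{Mb}
\ln M_{\rm b}=\delta^{-1}+O(\ln\delta^{-1}).
\end{equation}

Let the scalarized ring have the values $\delta_1$, $M_{{\rm b}1}$ and $J_1$, and let $j$ denote its limit in Eq.~(\ref{jmu}). We repeat the construction of Sec.~\ref{ring} without the scalar field ($A\equiv1$, $\alpha_*=0$). The parameter $\delta$ now ranges over the interval $|\delta^{-1}-\delta_1^{-1}|\le\delta_1^{-1/2}$, on which $\delta/\delta_1\to1$ uniformly as $\delta_1\to0$. We replace the first component of $\Gamma$ by $\pi\delta(J/M_{\rm b}^2-J_1/M_{{\rm b}1}^2)$, which does not involve $L$. The limit of $\Gamma$ becomes
\[
\Gamma_0=\big(Ve^{-2u}/u-j,\ \eta-u\big).
\]
The function $j_0(u):=e^{-2u}/\sqrt{u(2+u)}$ has negative derivative and range $(0,\infty)$. Hence $\Gamma_0$ has a single zero $u=\eta=u_0$, determined by $j_0(u_0)=j$, and this zero is nondegenerate. With the rectangle placed around it, Secs.~\ref{thin} and \ref{regular} apply unchanged.

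The degree is nonzero over the whole interval of $\delta$, and no solution meets the boundary. The norms for different $\delta$ are equivalent, and both they and the maps depend continuously on $\delta$. Under these conditions the Leray--Schauder continuation theorem \cite{ls} provides a connected set of solutions joining the two ends of the interval. By Eq.~(\ref{Mb}), $M_{\rm b}-M_{{\rm b}1}$ has opposite signs at the two ends. Some solution therefore has $M_{\rm b}=M_{{\rm b}1}$, and then also $J=J_1$. Its ratio $M/M_{\rm b}$ tends to $\mu_0:=(1+u_0)e^{-u_0}/\sqrt{1+u_0/2}$.

It remains to compare $\mu$ with $\mu_0$. We regard both as functions of $\eta=\eta_*\ge u_*$ at fixed $\beta$. By Eq.~(\ref{defpar}),
\[
j=\frac{Ve^{-\eta-u_*}}{u_*},\qquad \mu=\frac{(1+\eta)\,e^{-(\eta+u_*)/2}}{\sqrt{1+\eta/2}} .
\]
At $\eta=u_*$ we have $u_0=u_*$ and $\mu=\mu_0$. For $\eta>u_*$ we have $j>Ve^{-2\eta}/\eta=j_0(\eta)$, so $u_0<\eta$. Direct differentiation gives
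\[
\frac{d\ln j}{d\eta}=\frac{1-2\eta-\eta^2}{\eta(2+\eta)},\qquad
d\ln\mu=\frac{\eta\,d\ln j}{2(1+\eta)},\qquad
d\ln\mu_0=\frac{u_0\,d\ln j}{2(1+u_0)} .
\]
Therefore
\begin{equation}
\frac{d}{d\eta}\ln\frac{\mu}{\mu_0}=\frac{\eta-u_0}{2(1+\eta)(1+u_0)}\;\frac{1-2\eta-\eta^2}{\eta(2+\eta)} .
\end{equation}
For $\eta>u_*$, this is positive when $\eta<\sqrt2-1$ and negative when $\eta>\sqrt2-1$.

If $u_*\ge\sqrt2-1$, that is, if $|\beta|\le1+\sqrt2$, then $\mu<\mu_0$ for all $\eta>u_*$. Otherwise $\mu/\mu_0$ first increases and then decreases. As $\eta\to\infty$ we have $u_0\sim\eta/2$, $\mu^2/j\sim2u_*\eta$ and $\mu_0^2/j\sim2u_0^2$, so $\mu/\mu_0\to0$. The ratio thus crosses $1$ exactly once, and the crossing defines $\varphi_1$. $\blacksquare$

\medskip
The change at $\beta=-(1+\sqrt2)$ is a closed-form analogue of the change from continuous to first-order scalarization found numerically for neutron stars \cite{order}.

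\section{Conclusions}

For matter with $0\le S\le E$, a massless STT has spontaneously scalarized equilibria exactly when $\varphi\,\alpha(\varphi)$ is negative somewhere. The condition does not involve the size of the coupling, and it covers theories with $\alpha'(0)\ge0$. In the DEF model, the values $\beta\simeq-4.35$ and $\beta\simeq-3.9$ are therefore properties of particular families of stars. For every $\beta<0$ there are scalarized fluid rings of arbitrarily small density and compactness that are lighter than GR rings with the same baryon mass and angular momentum. The weak-field result of Ref.~\cite{salgado} does extend to the full theory, provided that weakness is measured by the depth of the potential.

These results concern existence. The rings are exponentially thin in their inverse compactness, and we have not estimated how small $\delta$ must be. We make no claim about dynamical stability: slender self-gravitating rings are expected to fragment, and Theorem 3 compares only two equilibria. No observational bound on $\beta$ follows. Massive scalar fields and matter with $T>0$ are not covered.

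\appendix

\section{Potential estimates}

Let $k\in\{3,4,5\}$ and $\Phi=\Delta_k^{-1}f$, where $f=f^{\rm m}+f^{\rm q}$. Assume that $f^{\rm m}$ is supported in the core and that
\begin{equation}\label{hyp}
f^{\rm m}=O(\delta a^{-2}),\qquad f^{\rm q}=O(\delta^2\,w\,w_k),
\end{equation}
with $w_2=w_3=w_4=w$ and $w_5=w/(1+d)$. In particular $\int_{d<1}|f|\,dx=O(\delta)$. Write $d'=|x'-x_0|$. We claim that
\begin{align}
|\nabla\Phi|&\le\Big[C_0\Big(a^2\sup|f^{\rm m}|+\int_{d'<1}|f^{\rm q}|\,dx'\Big)+O(\delta^2)\Big]w_k&&\text{everywhere}, \label{A1}\\
\nabla\Phi&=\frac{x-x_0}{2\pi d^2}\int_{d'<d}f\,dx'+\frac\delta d\,O\Big(\frac ad+\delta+d^{1/2}\Big)&&\text{for }4a\le d\le\tfrac14, \label{A2}\\
\nabla\Phi&=\frac1{2\pi}\int\frac{x-x'}{|x-x'|^2}\,f^{\rm m}(x')\,dx'+O\Big(\frac{\delta^2}a\Big)&&\text{for }d\le2a. \label{A3}
\end{align}
The constant $C_0$ is absolute. In particular, it does not depend on the constants in Eq.~(\ref{hyp}).

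Integrating the Newtonian kernel of $\mathbb R^k$ over the angles gives $\Phi=\int G_kf\,dx'$, with
\[
G_k(x,x')=-\frac1{2\pi}\Big(\frac{\varrho'}\varrho\Big)^{(k-2)/2}\,{\cal Q}_{(k-4)/2}\Big(1+\frac{|x-x'|^2}{2\varrho\varrho'}\Big).
\]
Here ${\cal Q}_l$ is the Legendre function of the second kind. Near $\xi=0$ it has the form ${\cal Q}_l(1+\xi)=-\frac12g_1(\xi)\ln\xi+g_2(\xi)$, with $g_1,g_2$ analytic and $g_1(0)=1$. Hence, for $d,d'\le1/2$,
\begin{equation}\label{kernel}
\nabla_xG_k=\frac{x-x'}{2\pi|x-x'|^2}+R,\qquad |R|\le C|x-x'|^{-1/2},
\end{equation}
where $C$ denotes an absolute constant.

{\it Far from the ring.} Let $d\ge1/4$. The sources in $d'<1/8$ contribute at most $Cd^{1-k}\int_{d'<1/8}|f|\,dx'$ to $|\nabla\Phi|$. The remaining sources are $O(\delta^2(1+d')^{-7/2})$ for $k=3,4$, and $O(\delta^2(1+d')^{-9/2})$ for $k=5$. Their Newtonian fields are $O(\delta^2d^{-2})$ and $O(\delta^2d^{-3})$, respectively. This proves Eq.~(\ref{A1}) in this region. It also shows that $|\nabla\Phi|/w_k=O(d^{-1/4})$ at infinity, which is the decay used for compactness.

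{\it Near the ring.} Let $d\le1/4$. The sources in $d'>1/2$ contribute $O(\delta^2)$. For the others we use $|\nabla_xG_k|\le C/|x-x'|$. The matter term contributes at most $Ca^2\sup|f^{\rm m}|/(d+a)$. The part of $f^{\rm q}$ with $|x-x'|>(d+a)/2$ contributes at most $C(d+a)^{-1}\int_{d'<1}|f^{\rm q}|\,dx'$. On the rest, $f^{\rm q}=O(\delta^2(d+a)^{-2})$, which contributes $O(\delta^2/(d+a))$. This completes the proof of Eq.~(\ref{A1}).

The same splitting shows that the remainder $R$ in Eq.~(\ref{kernel}) contributes $O(\delta(d+a)^{-1/2})$. Only the planar kernel is left to consider.

For Eq.~(\ref{A2}), replace the planar kernel in the region $d'\le d/2$ by its value at $x'=x_0$. The error in the kernel is $O(d'/d^2)$, and it integrates to $O(\delta a/d^2+\delta^2/d)$. The region $d'>d/2$ contains only $f^{\rm q}=O(\delta^2/d'^2)$ and contributes $O(\delta^2/d)$. Finally, $\int_{d/2<d'<d}f\,dx'=O(\delta^2)$. This proves Eq.~(\ref{A2}).

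For Eq.~(\ref{A3}), the term $f^{\rm q}$ contributes
\[
O(\delta^2)\int_{d'<1/2}\frac{dx'}{|x-x'|\,(d'+a)^2}=O(\delta^2/a),
\]
and $\delta a^{-1/2}=O(\delta^2/a)$ as well. Equation (\ref{A3}) also holds for $k=2$. In that case the kernel is exactly planar, and the mirror sources in $\varrho<0$ add only $O(\delta)$.

\end{document}
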